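\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\TV}{\mathsf{TV}}

\title{Rates of estimation for strongly Rayleigh point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal point process on $N$ sites can be learned from polynomially many samples. We ask whether this is a consequence of repulsion, and study the class of all strongly Rayleigh processes, observed with each site flipped independently with probability $\eta\in[0,1/4]$. We determine the minimax risk in total variation up to a polynomial in $N$, for every sample size and every $\eta$. Without noise, it agrees up to such a factor with the risk under no assumption at all, and even constant accuracy requires $\exp(\Omega(\sqrt{N/\log N}))$ samples. For $\eta\ge N^{-1/2+\gamma}$, with $\gamma>0$ fixed, constant accuracy takes $N^{\Theta(\log N/\eta)}$ samples, and an estimator based on least squares achieves this in comparable time. The lower bounds come from a geometric fact: the uniform distribution on sets of size $N/2$ stays strongly Rayleigh when its probabilities are randomly perturbed by a relative amount of order $(N\log N)^{-1/2}$.
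\end{abstract}

\section{Introduction}

Determinantal point processes (DPPs) are the standard model for a random subset of $N$ items whose elements repel each other \cite{KT12}. They belong to the larger class of \emph{strongly Rayleigh} processes \cite{BBL09}, which also contains DPPs conditioned on their size. Much of what makes DPPs useful holds throughout this class, including negative association \cite{BBL09} and fast sampling by Markov chains \cite{AOR16,LJS16}. It is therefore a natural nonparametric model of repulsion.

The statistical study of discrete DPPs has concentrated on the kernel. Brunel, Moitra, Rigollet and Urschel \cite{BMRU17} described the local geometry of the likelihood and found a curse of dimensionality: the asymptotic variance of the maximum likelihood estimator can be exponential in $N$. The cost of recovering the kernel depends on the cycles of its graph \cite{UBMR17}, and maximizing the likelihood is NP-hard \cite{GJWX22}. The curse disappears if the target is the distribution itself. Baraud \cite{Bar13,Bar26} gave nonasymptotic bounds for that problem, including a risk of order $N\sqrt{\log n/n}$ from $n$ observations with no condition on the symmetric kernel.

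Does this good behavior come from repulsion, or only from the determinantal formula? To our knowledge, no superpolynomial lower bound and no general subexponential upper bound was known for learning strongly Rayleigh processes. Two related results point toward hardness. Testing membership in the class needs exponentially many samples \cite{GAJ20}, but the hard alternatives lie outside the class. Bl\"aser \cite{Bla23}, answering a question of \cite{ZJV21}, showed under a complexity assumption that some members have no small probabilistic generating circuit, but this concerns exact representation. Counting dimensions does not decide the matter either, since a set of large dimension can be exponentially thin.

We answer the question by finding the minimax rate. We allow each site to be flipped with probability $\eta$ before it is observed; for DPPs, this amounts to confining the spectrum of the correlation kernel to $[\eta,1-\eta]$. Our main result (Theorem~\ref{thm:main}) is that, up to a polynomial factor in $N$, the minimax risk in total variation equals
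\begin{equation}\label{eq:psi}
\psi_n(N,\eta)=\max_{1\le d\le N/2}\ \min\Big\{(1-2\eta)^d,\ \sqrt{\tbinom Nd/n}\Big\}.
\end{equation}
For $\eta=0$ this is essentially the rate for an arbitrary distribution on $2^N$ points. At constant accuracy, we show that $\exp(\Omega(\sqrt{N/\log N}))$ samples are needed without noise, and that $N^{\Theta(\log N/\eta)}$ samples are necessary and sufficient when $\eta\ge N^{-1/2+\gamma}$ (Theorem~\ref{thm:const}). It follows, unconditionally, that no family of polynomial-size circuits even approximates all strongly Rayleigh processes (Corollary~\ref{cor:param}).

The lower bounds rest on showing that the model is thick in exponentially many directions (Theorem~\ref{thm:random}). The closest earlier work is that of Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW19}. They perturb an elementary symmetric polynomial within a large subspace, and we borrow their idea of comparing the perturbation with the critical values of its restrictions to lines. Their perturbations are exponentially small and so invisible to a statistician; they suggest that a polynomial bound may hold. Amini and Br\"and\'en \cite{AB18} built other perturbations from strengthened Laguerre--Tur\'an inequalities. Our new step is to diagonalize the Tur\'an expression $e_k^2-e_{k-1}e_{k+1}$ as a quadratic form and to use it as the \emph{covariance} of a random perturbation. The upper bounds combine Taylor expansion in a zero-free region, in the spirit of \cite{Bv16}, with low-degree regression \cite{LMN93}; see \cite{CGMV26} for recent uses of the latter under dependent measures.

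Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:geom} describes its geometry around a uniform distribution, and Section~\ref{sec:stat} derives the rates of estimation. Two computations and a bound on a Gaussian supremum are deferred to the appendices.

\subsubsection*{Notation.}
We write $[N]=\{1,\dots,N\}$ and $z^S=\prod_{i\in S}z_i$. The elementary symmetric polynomials are $e_j(z)=\sum_{|S|=j}z^S$, and $\one$ is the all-ones vector. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. For distributions on a finite set, $\TV(\mu,\nu)=\frac12\sum_S|\mu(S)-\nu(S)|$. The letters $c,C$ denote positive absolute constants that may change from line to line. The numbers of sites, called $N$ and $m$, are always assumed to exceed a suitable absolute constant.

\section{Strongly Rayleigh processes and noisy observations}\label{sec:prelim}

\begin{definition}
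A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A distribution $\mu$ on the subsets of $[N]$ is \emph{strongly Rayleigh} if its generating polynomial $g_\mu(z)=\sum_S\mu(S)z^S$ is stable.
\end{definition}

Products of strongly Rayleigh distributions on disjoint sets of sites are strongly Rayleigh. So is the DPP given by $\PP[J\subseteq Z]=\det K_J$, for any Hermitian $K$ with spectrum in $[0,1]$ \cite{BBL09}. If $\mu$ is strongly Rayleigh, the homogenization $y^Ng_\mu(z/y)$ is stable \cite[Section 4]{BBL09}. Evaluating it at $(z,y)=(iw,i)$ gives
\begin{equation}\label{eq:hurwitz}
g_\mu(w)\neq0\quad\text{whenever }\operatorname{Re}w_j>0\text{ for all }j.
\end{equation}

Fix $\eta\in[0,1/4]$ and put $\rho=1-2\eta$. Flipping every site independently with probability $\eta$ is the symmetric Markov kernel
\[
P_\eta(S,S')=\eta^{|S\triangle S'|}(1-\eta)^{N-|S\triangle S'|}.
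\]
Our model is
\[
\SR_\eta(N)=\{\mu P_\eta:\ \mu\text{ is strongly Rayleigh on }[N]\}.
\]
Thus $\SR_0(N)$ is the whole class. The other models are subclasses of it, because noise acts on each variable of $g_\mu$ by a M\"obius map that preserves the upper half-plane. Noise sends the DPP with kernel $K$ to the DPP with kernel $\eta I+\rho K$. Hence $\SR_\eta(N)$ contains every DPP whose kernel has spectrum in $[\eta,1-\eta]$.

We observe $n$ independent draws from $\nu\in\SR_\eta(N)$. An estimator $\hat\nu$ may be randomized and may return any distribution. The minimax risk and the sample complexity at constant accuracy are
\[
\cR_n(N,\eta)=\inf_{\hat\nu}\sup_{\nu\in\SR_\eta(N)}\E\,\TV(\hat\nu,\nu),
\qquad
n^*(N,\eta)=\min\{n:\cR_n(N,\eta)\le1/5\}.
\]
The risk is nonincreasing in $n$. It is nondecreasing in $N$, since we can append to the data an independent site that is occupied with probability $\eta$, and later marginalize it out.

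\section{Geometry of the model}\label{sec:geom}

\subsection{Definitions}

In this section there are $m=2k$ sites. Let $\cX$ be the family of $k$-subsets of $[m]$, let $M=\binom mk$, and let $u$ be the uniform distribution on $\cX$. For $T\in\R^{\cX}$, we write $\|T\|_p$ for its norm in $L^p(u)$, and set
\[
v(z)=(z^S)_{S\in\cX},\qquad h_T(z)=\langle T,v(z)\rangle .
\]

We use the classical harmonic decomposition $\R^\cX=V_0\oplus\dots\oplus V_k$; see \cite{FM19}. The spaces $V_d$ are orthogonal. They are pairwise non-isomorphic, absolutely irreducible representations of the symmetric group of $[m]$, and $V_0$ consists of the constants. The space $V_d$ contains the restriction to $\cX$ of
\[
\varphi_d(S)=\prod_{i=1}^d\big(1_{\{2i-1\in S\}}-1_{\{2i\in S\}}\big),\qquad S\subseteq[m],
\]
and has dimension $D_d=\binom md\frac{m-2d+1}{m-d+1}$. In particular,
\begin{equation}\label{eq:dim}
D_d\ge\frac1m\binom md\quad\text{and}\quad D_d\ge\frac{m-1}2\qquad(1\le d\le k).
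\end{equation}
Let $\Pi_d$ be the orthogonal projection onto $V_d$. By symmetry, all its diagonal entries equal $D_d/M$. By Schur's lemma, a matrix that commutes with permutations of the sites is a linear combination of the $\Pi_d$.

The central object is the Tur\'an expression $\Delta=e_k^2-e_{k-1}e_{k+1}$. Lemma~\ref{lem:turan} in Appendix~\ref{app:key} shows that
\begin{equation}\label{eq:key}
\Delta(z)=\sum_{d=0}^k\lambda_d\,|\Pi_dv(z)|^2\quad(z\in\R^m),
\qquad\text{where}\quad
w_d:=\frac{\lambda_dD_d}{M}=\frac{m-2d+1}{(k+1)^2}.
\end{equation}
The weights $w_d$ are positive and sum to one. What matters is that none of them is exponentially small.

\subsection{A large convex set of strongly Rayleigh distributions}

Define
\[
\cK=\Big\{T\in\R^\cX:\ \sum_ST_S=0,\quad |h_T(z)|\le\tfrac12\sqrt{\Delta(z)}\ \text{ for all }z\in\R^m\Big\}.
\]

\begin{theorem}\label{thm:criterion}
The set $\cK$ is compact and convex. For every $T\in\cK$, the formula $\mu_T(S)=(1+T_S)/M$ defines a strongly Rayleigh distribution supported on $\cX$.
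\end{theorem}

\begin{proof}
If $z$ is the indicator vector of $S\in\cX$, then $h_T(z)=T_S$ and $\Delta(z)=1$. So $|T_S|\le1/2$ on $\cK$, which is clearly closed and convex. It follows that $\mu_T$ is a distribution and that $f=Mg_{\mu_T}=e_k+h_T$ has positive coefficients.

Let $x\in\R^m$ have distinct coordinates, and let $p(t)=e_k(x+t\one)$. We have $\frac{d}{dt}e_j(x+t\one)=(m-j+1)e_{j-1}(x+t\one)$, so $p$ is a multiple of an iterated derivative of $\prod_i(t+x_i)$. By Rolle's theorem it has $k$ simple real roots, separated by its critical points $t_1<\dots<t_{k-1}$.

At a critical point, $e_{k-1}(x+t_j\one)=0$, so that $\Delta(x+t_j\one)=p(t_j)^2$. Hence $|h_T(x+t_j\one)|\le|p(t_j)|/2$, and $f(x+t_j\one)$ has the sign of $p(t_j)$. The polynomial $t\mapsto f(x+t\one)$ also has the sign of $p$ near $\pm\infty$, since it has degree $k$ and leading coefficient $f(\one)>0$. It therefore changes sign $k$ times, and all its roots are real. By continuity of roots, this extends to every $x\in\R^m$.

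We have shown that $f$ is hyperbolic in the direction $\one$. By G\aa rding's theorem \cite{Gar59}, it is hyperbolic in every direction $y$ in the connected component of $\{f\ne0\}$ that contains $\one$. That is, $t\mapsto f(x+ty)$ has only real roots for all real $x$. This component contains the open positive orthant. So $f(x+iy)\neq0$ whenever $y$ has positive coordinates, and $f$ is stable.
\end{proof}

The next theorem shows that $\cK$ is large. For a nonempty set of levels $\cI\subseteq\{1,\dots,k\}$, let $G_\cI$ be the centered Gaussian vector in $\R^\cX$ with covariance $\Sigma_\cI=\sum_{d\in\cI}\lambda_d\Pi_d$.

\begin{theorem}\label{thm:random}
There is an absolute constant $c_0>0$ such that, with $a_m=c_0/\sqrt{m\log m}$,
\[
\PP[aG_\cI\in\cK]\ge\tfrac12\qquad\text{for all }\cI\text{ and all }0<a\le a_m .
\]
\end{theorem}

\begin{proof}
Since $0\notin\cI$, the coordinates of $G_\cI$ sum to zero. Write $G_\cI=\Sigma_\cI^{1/2}\xi$ with $\xi$ standard Gaussian, and put $\omega(z)=\Sigma_\cI^{1/2}v(z)$. Then $h_{G_\cI}(z)=\langle\xi,\omega(z)\rangle$, and $|\omega(z)|^2\le\Delta(z)$ by \eqref{eq:key}. By Lemma~\ref{lem:sup} and Markov's inequality, with probability at least $1/2$,
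\[
|\langle\xi,\omega(z)\rangle|\le C\sqrt{m\log m}\,|\omega(z)|\qquad\text{for all }z\in\R^m.
\]
Take $c_0=1/(2C)$.
\end{proof}

Each coordinate of $G_\cI$ has variance $\sum_{d\in\cI}w_d$. For $\cI=\{d:k/2\le d\le k\}$, this variance is at least $1/4$, and each of the spaces $V_d$ involved has exponential dimension. So exponentially many degrees of freedom move the probabilities by a relative amount of order $(m\log m)^{-1/2}$.

\subsection{The effect of noise}

For $T\in\cK$, let $\nu_T=\mu_TP_\eta\in\SR_\eta(m)$; in particular, $\nu_0=uP_\eta$. Let $\beta_j$ be the probability that two independent $\mathrm{Binomial}(j,\eta)$ variables are equal. By Chebyshev's inequality, such a variable puts mass at least $3/4$ on a set of at most $1+4\sqrt{\eta j}$ integers. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:beta}
\beta_j\ge\frac1{2+8\sqrt{\eta j}} .
\end{equation}
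Set $\kappa_d=\rho^d\beta_{k-d}$ and $A=\sum_d\kappa_d\Pi_d$. The following lemma says that noise shrinks level $d$ by the factor $\rho^d$, up to polynomial terms.

\begin{lemma}\label{lem:noise}
For every $T\in\cK$:
\begin{itemize}
\item[(i)] $M(\nu_T(S)-\nu_0(S))=(AT)_S$ for all $S\in\cX$;
\item[(ii)] $\displaystyle\chi^2(\nu_T\,\|\,\nu_0):=\sum_Y\frac{(\nu_T(Y)-\nu_0(Y))^2}{\nu_0(Y)}\le\sum_{d=1}^k\frac{\rho^{2d}}{\beta_d}\|\Pi_dT\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are immediate for $\eta=0$, so let $\eta>0$. For $S,S'\in\cX$, we have $P_\eta(S,S')=(1-\eta)^{2k}s^{|S\setminus S'|}$ with $s=\eta^2/(1-\eta)^2$. By Lemma~\ref{lem:eigen}, this matrix acts on $V_d$ as multiplication by
\[
\big((1-\eta)^2-\eta^2\big)^d\sum_j\binom{k-d}j^2\eta^{2j}(1-\eta)^{2(k-d-j)}=\kappa_d .
\]
This proves (i).

The left side of (ii) is a quadratic form in $T$. It extends to $\R^\cX$ and is invariant under permutations of the sites, so it suffices to check the inequality at $T=\varphi_d$. For $Y\subseteq[m]$, let $Z_Y$ have law $P_\eta(Y,\cdot)$, and let $r(Y)=\PP[\,|Z_Y\setminus[2d]|=k-d\,]$. If $\varphi_d(Z_Y)\ne0$, then $Z_Y$ has exactly $d$ points in $[2d]$. By the symmetry of $P_\eta$ and the independence of the flips,
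\[
\sum_{S\in\cX}\varphi_d(S)P_\eta(S,Y)=\E\big[\varphi_d(Z_Y)1_{\{|Z_Y|=k\}}\big]=\rho^d\varphi_d(Y)r(Y).
\]
If $\varphi_d(Y)\neq0$, then $|Y\cap[2d]|=d$. In that case $|Z_Y\cap[2d]|=d$ with probability $\beta_d$, and so
\[
M\nu_0(Y)=\PP[\,|Z_Y|=k\,]\ge\beta_d\,r(Y).
\]
The value of the form at $\varphi_d$ is therefore at most
\[
\frac{\rho^{2d}}{\beta_dM}\sum_{Y}\varphi_d(Y)^2r(Y)
=\frac{\rho^{2d}}{\beta_dM}\,2^d\binom{m-2d}{k-d}
=\frac{\rho^{2d}}{\beta_d}\|\varphi_d\|_2^2 .
\]
The first equality holds because the noise kernel on $[m]\setminus[2d]$ is doubly stochastic.
\end{proof}

\section{Minimax estimation}\label{sec:stat}

\subsection{A least squares estimator}

Encode an observation as $Y\in\{-1,1\}^N$, with $Y_i=1$ if site $i$ is occupied, and fix a degree $0\le d\le N$. For each $t\in[N]$, regress $Y_t$ by least squares on the polynomials of degree at most $d$ in $Y_1,\dots,Y_{t-1}$. Truncate the fitted function to $[-1,1]$ and call the result $\hat f_t$. The estimator is
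\[
\hat\nu_d(y)=\prod_{t=1}^N\frac{1+y_t\hat f_t(y_1,\dots,y_{t-1})}2 .
\]
It can be computed, evaluated and sampled in time polynomial in $N$, $n$ and $K_d=\sum_{j\le d}\binom Nj$.

\begin{proposition}\label{prop:upper}
For every $\nu\in\SR_\eta(N)$,
\[
\E\,\TV(\hat\nu_d,\nu)\le CN\Big(\sqrt{d+1}\,\rho^{d+1}+\sqrt{\frac{K_d\log(en)}n}\Big).
\]
\end{proposition}

\begin{proof}
The bound is trivial for $\eta=0$, so let $\rho<1$. Write $\nu=\mu P_\eta$, and let $X\in\{-1,1\}^N$ have law $\mu$. By \eqref{eq:hurwitz}, the polynomial
\[
\Phi(\zeta)=\E\prod_i(1+X_i\zeta_i)=\prod_i(1-\zeta_i)\cdot g_\mu\Big(\frac{1+\zeta_1}{1-\zeta_1},\dots,\frac{1+\zeta_N}{1-\zeta_N}\Big)
\]
has no zero in the open unit polydisc. As $\Phi$ is affine in each variable, we may write
\[
\Phi(\zeta_1,\dots,\zeta_t,0,\dots,0)=\Phi(\zeta_1,\dots,\zeta_{t-1},0,\dots,0)\big(1+\zeta_tF_t(\zeta_1,\dots,\zeta_{t-1})\big),
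\]
with $F_t$ analytic on the polydisc. The left side does not vanish for any $|\zeta_t|<1$, which forces $|F_t|\le1$. Moreover, $\PP[Y_1=y_1,\dots,Y_t=y_t]=2^{-t}\Phi(\rho y_1,\dots,\rho y_t,0,\dots,0)$. The regression function is therefore
\[
f_t(y):=\E[Y_t\mid(Y_1,\dots,Y_{t-1})=y]=\rho F_t(\rho y).
\]

Expand $F_t=\sum_jF_{t,j}$ into real homogeneous polynomials of degree $j$, and fix $y\in\{-1,1\}^{t-1}$. The function $s\mapsto F_t(sy)=\sum_jF_{t,j}(y)s^j$ is bounded by one on the unit disc, so $\sum_jF_{t,j}(y)^2\le1$ by Parseval's identity. Its Taylor polynomial of degree $d$ is then bounded by $\sqrt{d+1}$ on the disc. The remainder is bounded by $1+\sqrt{d+1}$ and vanishes to order $d+1$ at the origin. By the Schwarz lemma,
\[
\Big|f_t(y)-\sum_{j\le d}\rho^{j+1}F_{t,j}(y)\Big|\le2\sqrt{d+1}\,\rho^{d+1}.
\]

We now use the risk bound for truncated least squares \cite[Theorem 11.3]{GKKW02}. For responses in $[-1,1]$, any design distribution and any linear space of dimension at most $K$, the mean squared error is at most $CK\log(en)/n$ plus $8$ times the squared $L^2$ approximation error. Hence
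\[
\E\|\hat f_t-f_t\|^2_{L^2(\nu)}\le CK_d\log(en)/n+32(d+1)\rho^{2(d+1)} .
\]
Coupling $\nu$ and $\hat\nu_d$ one coordinate at a time gives $\TV(\hat\nu_d,\nu)\le\frac12\sum_t\|\hat f_t-f_t\|_{L^1(\nu)}$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The minimax rate}

We return to the notation of Section~\ref{sec:geom}. For $0<a\le a_m$, let $\Gamma$ be the law of $aG_\cI$ conditioned on $aG_\cI\in\cK$. Put
\[
D_\cI=\min_{d\in\cI}D_d,\qquad \alpha=\frac a6\Big(\sum_{d\in\cI}w_d\kappa_d^2\Big)^{1/2}.
\]

\begin{proposition}\label{prop:lower}
Let $T\sim\Gamma$, and let the data be $n$ independent draws from $\nu_T$. If
\begin{equation}\label{eq:budget}
na^2\sum_{d\in\cI}\frac{w_d\rho^{2d}}{\beta_d}\le\frac{D_\cI}{200},
\end{equation}
then every estimator satisfies $\PP[\TV(\hat\nu,\nu_T)\ge\alpha]\ge3/4$.
\end{proposition}

\begin{proof}
We first show that $\Gamma$ gives little mass to any ball. Fix a distribution $\nu$, and let $f$ be the restriction of $M(\nu-\nu_0)$ to $\cX$. By Lemma~\ref{lem:noise}(i),
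\[
2\,\TV(\nu,\nu_T)\ge\|AT-f\|_1 .
\]
The Gaussian vector $W=aAG_\cI$ has covariance $\sum_{d\in\cI}a^2\kappa_d^2\lambda_d\Pi_d$, so each of its coordinates has standard deviation $\sigma=6\alpha$. As $W$ is symmetric,
\[
\E\|W-f\|_1\ge\E\|W\|_1=\sigma\sqrt{2/\pi}.
\]
View $\|W-f\|_1$ as a function of a standard Gaussian vector. Since $\|\cdot\|_1\le|\cdot|/\sqrt M$, the square of its Lipschitz constant is at most
\[
\max_{d\in\cI}\frac{a^2\kappa_d^2\lambda_d}M=\max_{d\in\cI}\frac{a^2\kappa_d^2w_d}{D_d}\le\frac{\sigma^2}{D_\cI}.
\]
Gaussian concentration \cite{BLM13} gives $\PP[\|W-f\|_1\le\sigma/3]\le e^{-D_\cI/10}$, because $(\sqrt{2/\pi}-1/3)^2/2>1/10$. By Theorem~\ref{thm:random}, conditioning costs at most a factor of two. Hence
\begin{equation}\label{eq:ball}
\Gamma\{T:\TV(\nu,\nu_T)<\alpha\}\le2e^{-D_\cI/10}.
\end{equation}

Next, the mutual information between $T$ and the data is at most $n\,\E_\Gamma\chi^2(\nu_T\|\nu_0)$. We have $\E_\Gamma\|\Pi_dT\|_2^2\le2a^2w_d$ for $d\in\cI$, and $\Pi_dT=0$ otherwise. By Lemma~\ref{lem:noise}(ii) and \eqref{eq:budget}, the information is at most $D_\cI/100$.

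Fano's inequality \cite{DW13} states that if every ball has prior mass at most $p$, then the ball around the estimator contains the truth with probability at most $(\text{information}+\log2)/\log(1/p)$. With \eqref{eq:ball}, this yields
\[
\PP[\TV(\hat\nu,\nu_T)<\alpha]\le\frac{D_\cI/100+\log2}{D_\cI/10-\log2}\le\frac14 ,
\]
since $D_\cI$ is large by \eqref{eq:dim}.
\end{proof}

We can now prove the main result. Recall the definition \eqref{eq:psi} of $\psi_n$.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and all $\eta\in[0,1/4]$,
\[
cN^{-3}\,\psi_n(N,\eta)\ \le\ \cR_n(N,\eta)\ \le\ CN^{2}\,\psi_n(N,\eta).
\]
\end{theorem}

\begin{proof}
For the lower bound, let $m=2\lfloor N/2\rfloor$ and $1\le d\le N/2$. Apply Proposition~\ref{prop:lower} with $\cI=\{d\}$ and the largest $a\le a_m$ that satisfies \eqref{eq:budget}. This gives $\cR_n(N,\eta)\ge\cR_n(m,\eta)\ge3\alpha/4$, with
\[
\alpha=\frac{\beta_{k-d}}6\min\Big\{a_m\sqrt{w_d}\,\rho^d,\ \sqrt{\frac{\beta_dD_d}{200\,n}}\Big\}.
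\]
By \eqref{eq:beta}, \eqref{eq:key} and \eqref{eq:dim}, we have $\beta_d,\beta_{k-d}\ge c/\sqrt N$, $w_d\ge c/N^2$ and $D_d\ge\binom Nd/(2N)$. So $\alpha\ge cN^{-3}\min\{\rho^d,(\binom Nd/n)^{1/2}\}$. Maximize over $d$.

For the upper bound, write $\psi=\psi_n(N,\eta)$. Let $d$ be the largest integer in $[0,N/2]$ such that $(\binom Nd/n)^{1/2}\le\rho^d$; the value $d=0$ always qualifies. Then $(\binom Nd/n)^{1/2}\le2\psi$. This is immediate for $d\ge1$, and for $d=0$ it follows from $\psi\ge\min\{1/2,n^{-1/2}\}$.

If $d=\lfloor N/2\rfloor$, the empirical distribution has risk at most $\frac12\sqrt{2^N/n}\le\sqrt{N+1}\,\psi$. Otherwise, the maximality of $d$ gives $\rho^{d+1}\le\psi$ and $n<\binom N{d+1}\rho^{-2(d+1)}\le4^N$. Since $K_d\le N\binom Nd$, Proposition~\ref{prop:upper} bounds the risk by $CN^2\psi$.
\end{proof}

For $\eta=0$, we have $\psi_n=\min\{1,(\binom N{\lfloor N/2\rfloor}/n)^{1/2}\}$. Up to a polynomial factor, this is the rate $\min\{1,\sqrt{2^N/n}\}$ for estimating a completely arbitrary distribution.

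For fixed $\eta>0$, suppose that $\log^2N\ll\log n\le N^{o(1)}$. The two terms in \eqref{eq:psi} then cross at $d=(1+o(1))\log n/\log N$, and the polynomial factors are negligible. The theorem gives the exponent of the rate to first order:
\[
\cR_n(N,\eta)=n^{-(1+o(1))\frac{\log(1/\rho)}{\log N}} .
\]
For DPPs the exponent is $1/2$ in every dimension. Here it tends to zero as $N$ grows.

\subsection{Constant accuracy}

The lower bound of Theorem~\ref{thm:main} is always below $CN^{-3}$, so it says nothing about constant accuracy. Taking many independent blocks removes this limitation.

\begin{theorem}\label{thm:const}
\begin{itemize}
\item[(i)] Without noise, $n^*(N,0)\ge\exp\big(c\sqrt{N/\log N}\big)$.
\item[(ii)] Fix $\gamma\in(0,1/2)$. If $N$ is large enough in terms of $\gamma$ and $N^{-1/2+\gamma}\le\eta\le1/4$, then
\[
\exp\Big(c\gamma^2\,\frac{\log^2N}\eta\Big)\le n^*(N,\eta)\le\exp\Big(C\,\frac{\log^2N}\eta\Big).
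\]
The upper bound is attained by an estimator whose running time obeys a bound of the same form.
\end{itemize}
\end{theorem}

\begin{proof}
For the upper bound in (ii), apply Proposition~\ref{prop:upper} with $d=\lceil\log N/\eta\rceil\le N$ and $n=(N+1)^{d+4}$. Then $\rho^{d+1}\le N^{-2}$ and $K_d\le(N+1)^d$, so the risk tends to zero.

Both lower bounds follow from one claim. Fix an even $m\le N$ and a set $\cI$, take $a=a_m$, and let $b=\lfloor N/m\rfloor$. Then
\begin{equation}\label{eq:blocks}
b\alpha^2\ge8\quad\Longrightarrow\quad n^*(N,\eta)>D_\cI .
\end{equation}

To prove it, we may assume that $N=bm$. Let $n=D_\cI$. Condition \eqref{eq:budget} holds, because $\sum_dw_d\le1$ and $a_m^2/\beta_d\le a_m^2(2+4\sqrt k)\le1/200$. Draw $T_1,\dots,T_b$ independently from $\Gamma$, and let $\nu=\bigotimes_i\nu_{T_i}\in\SR_\eta(N)$. Given an estimator $\hat\nu$, let $\tilde\nu=\bigotimes_i\nu_{\tilde T_i}$ be closest to it in total variation among products with all $\tilde T_i\in\cK$. Then $\TV(\tilde\nu,\nu)\le2\,\TV(\hat\nu,\nu)$.

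The data outside block $i$ are independent of $T_i$ and of the data in block $i$. So $\nu_{\tilde T_i}$ is a randomized estimator of the kind covered by Proposition~\ref{prop:lower}. By Markov's inequality, with probability at least $1/2$, at least $b/2$ blocks satisfy $\TV(\nu_{\tilde T_i},\nu_{T_i})\ge\alpha$.

The Hellinger affinity $\sum\sqrt{pq}$ is multiplicative over products, and lies between $1-\TV(p,q)$ and $\sqrt{1-\TV(p,q)^2}$. On the above event, it follows that $\TV(\tilde\nu,\nu)\ge1-e^{-b\alpha^2/4}\ge1-e^{-2}$. Therefore $\E\,\TV(\hat\nu,\nu)\ge(1-e^{-2})/4>1/5$, which proves \eqref{eq:blocks}.

For (i), take $\cI=\{d:k/2\le d\le k\}$. Here $\kappa_d=1$ and $\sum_{d\in\cI}w_d=(\lfloor k/2\rfloor+1)^2/(k+1)^2\ge1/4$, so that $b\alpha^2\ge cN/(m^2\log m)$. This is at least $8$ if $m$ is the largest even integer below $c_1\sqrt{N/\log N}$, for a small constant $c_1$. Finally, $\binom md\ge2^d$ for $d\le k$, so $D_\cI\ge2^{k/2}/m$ by \eqref{eq:dim}.

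For the lower bound in (ii), set
\[
\tau=\gamma/10,\qquad d_0=\lceil\tau\log N/\eta\rceil,\qquad k=\lceil N^\tau\rceil d_0,\qquad\cI=\{d_0,\dots,2d_0\}.
\]
For large $N$, we have $k\ge4d_0$ and $m=2k\le CN^{1/2-\gamma+\tau}\log N$. Also $\eta d_0\le\tau\log N+1/4$ and $\rho\ge e^{-3\eta}$. Together with \eqref{eq:key} and \eqref{eq:beta}, these give, for $d\in\cI$,
\[
w_d\ge\frac1{4k},\qquad\rho^{2d}\ge e^{-12\eta d_0}\ge cN^{-12\tau},\qquad\beta_{k-d}^2\ge\frac c{1+\eta k}\ge\frac c{N^\tau\log N}.
\]
Summing over $\cI$, we get $\alpha^2\ge cN^{-14\tau}/(m\log^2N)$. Hence
\[
b\alpha^2\ge\frac{cN^{1-14\tau}}{m^2\log^2N}\ge\frac{cN^{4\tau}}{\log^4N}\ge8
\]
for large $N$. By \eqref{eq:dim}, $D_\cI\ge(m/d_0)^{d_0}/m\ge N^{\tau d_0-1}$. Since $\tau d_0\ge2$ for large $N$, we conclude that $\log D_\cI\ge\tau^2\log^2N/(2\eta)$.
\end{proof}

Noise alone cannot explain the upper bound in (ii). An arbitrary distribution on a good error-correcting code still needs $e^{cN}$ samples after noise is applied, because the codewords can be decoded. It is the combination of noise and repulsion that brings the cost down to a quasi-polynomial.

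Part (i) also limits what any parametric model can express.

\begin{corollary}\label{cor:param}
Let $(p_\theta)_{\theta\in\Theta}$, with $\Theta\subseteq\R^\ell$, be distributions on the subsets of $[N]$. Suppose that each $p_\theta(S)$ is a ratio of polynomials of degree at most $q\geq 1$ in $\theta$, with a denominator that does not vanish on $\Theta$. If $\ell\log(2q)\le\exp(c\sqrt{N/\log N})$, then some strongly Rayleigh distribution $\mu$ satisfies $\TV(\mu,p_\theta)\ge1/20$ for all $\theta\in\Theta$.
\end{corollary}

\begin{proof}
For each $S$, the condition $p_\theta(S)>p_{\theta'}(S)$ is a polynomial inequality of degree at most $4q$ in $2\ell$ variables. By \cite{GJ95}, the sets $\{S:p_\theta(S)>p_{\theta'}(S)\}$ form a class of VC dimension $V\le C\ell\log(2q)$. For any $\mu$, the minimum distance estimator \cite[Chapter 6]{DL01} then has risk at most $3\inf_\theta\TV(\mu,p_\theta)+C\sqrt{(V+1)/n}$. If the conclusion failed, we would get $n^*(N,0)\le C\ell\log(2q)$. For small $c$, this contradicts Theorem~\ref{thm:const}(i).
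\end{proof}

The corollary covers mixtures of polynomially many DPPs. It also covers all distributions whose generating polynomial has an arithmetic circuit with $s\ge N$ gates and arbitrary real constants, for $s$ up to $\exp(c\sqrt{N/\log N})$. Indeed, these are specializations of a single circuit in which each gate multiplies two affine combinations of the inputs and the earlier gates. For that circuit, $\ell=O(s^2)$ and $q=2^{O(s)}$.

Three gaps remain. We have not optimized the powers of $N$ in Theorem~\ref{thm:main}. Our estimator need not be strongly Rayleigh itself. And without noise, we place $\log n^*(N,0)$ only between $c\sqrt{N/\log N}$ and $CN$, and we do not know its order.

\appendix

\section{The Tur\'an form and its spectrum}\label{app:key}

We keep the notation of Section~\ref{sec:geom}. For $s\in[0,1]$, let $Q_s$ be the matrix with entries $s^{|S\setminus S'|}$, for $S,S'\in\cX$.

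\begin{lemma}\label{lem:eigen}
The matrix $Q_s$ acts on $V_d$ as multiplication by $(1-s)^d\sum_j\binom{k-d}j^2s^j$.
\end{lemma}

\begin{proof}
The matrix commutes with permutations of the sites, so it is enough to compute $(Q_s\varphi_d)(S)$ at one $S\in\cX$ with $S\cap[2d]=\{1,3,\dots,2d-1\}$, where $\varphi_d(S)=1$. Only the sets $S'$ with exactly one point in each pair $\{2i-1,2i\}$, $i\le d$, contribute. Summing over the two choices in a pair gives a factor $1-s$. The other $k-d$ points of $S'$ lie among $2(k-d)$ sites, half of which belong to $S$. There are $\binom{k-d}j^2$ ways to place them so that $j$ of these points of $S$ are missed.
\end{proof}

\begin{lemma}\label{lem:turan}
Identity \eqref{eq:key} holds with $\lambda_d=d!\,(m-d+1)!/((k+1)!)^2$.
\end{lemma}

\begin{proof}
Consider a monomial in which $k-j$ variables are squared and $2j$ variables appear once. Its coefficient in $e_k^2$ is $\binom{2j}j$, and each pair $(S,S')$ that produces it has $|S\setminus S'|=j$. Its coefficient in $e_{k-1}e_{k+1}$ is $\binom{2j}{j-1}$. The difference is the Catalan number $\binom{2j}j/(j+1)$. This gives the classical expansion
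\[
\Delta(z)=\sum_{S,S'\in\cX}\frac{z^Sz^{S'}}{1+|S\setminus S'|}=\int_0^1\langle v(z),Q_sv(z)\rangle\,ds .
\]
By Lemma~\ref{lem:eigen}, $\Delta(z)=\sum_d\lambda_d|\Pi_dv(z)|^2$, where, with $r=k-d$,
\[
\lambda_d=\sum_j\binom rj^2\frac{d!\,j!}{(d+j+1)!}
=\frac{d!\,r!}{(k+1)!}\sum_j\binom rj\binom{k+1}{r-j}
=\frac{d!\,r!}{(k+1)!}\binom{m-d+1}r .
\]
The last step is Vandermonde's identity, and the result simplifies to the stated value. Multiplying by
\[
\frac{D_d}M=\frac{(k!)^2\,(m-2d+1)}{d!\,(m-d+1)!}
\]
gives the formula for $w_d$.
\end{proof}

\section{Auxiliary lemma}

The next bound is a normalized version of the Kahane--Salem--Zygmund inequality for random polynomials \cite{Kah85}. It does not depend on $M$.

\begin{lemma}\label{lem:sup}
Let $\omega:\R^m\to\R^M$ be a nonzero map whose coordinates are polynomials of degree at most $m$. If $\xi$ is a standard Gaussian vector in $\R^M$, then
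\[
\E\sup_{z:\,\omega(z)\ne0}\frac{|\langle\xi,\omega(z)\rangle|}{|\omega(z)|}\le C\sqrt{m\log m}.
\]
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le1$, and suppose that $P\ge2$ of the unit vectors $\omega(z)/|\omega(z)|$ are at pairwise distance at least $\varepsilon$. A uniformly random hyperplane through the origin almost surely contains none of them, and it separates a given pair with probability at least $\varepsilon/\pi$. Take $\ell=m+\lceil2\pi\varepsilon^{-1}\log P\rceil$ independent hyperplanes. The expected number of pairs that none of them separates is at most $\frac12P^2e^{-\ell\varepsilon/\pi}<1$.

So there are vectors $y_1,\dots,y_\ell$ such that the polynomials $z\mapsto\langle y_i,\omega(z)\rangle$ realize at least $P$ sign patterns in $\{-1,1\}^\ell$. By Warren's theorem \cite{War68}, $\ell\ge m$ polynomials of degree at most $q$ in $m$ variables realize at most $(4eq\ell/m)^m$ such patterns. With $q=m$, we get
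\[
\log P\le m\log(4e\ell)\le m\log\frac{Cm}\varepsilon+m\log\Big(1+\frac{\log P}{2m}\Big)\le m\log\frac{Cm}\varepsilon+\frac{\log P}2 .
\]
Hence $\log P\le2m\log(Cm/\varepsilon)$. The set of vectors $\pm\omega(z)/|\omega(z)|$ can therefore be covered by $2(Cm/\varepsilon)^{2m}$ balls of radius $\varepsilon$. Dudley's entropy integral \cite{BLM13} bounds the expected supremum by
\[
C\int_0^1\sqrt{m\log(Cm/\varepsilon)}\,d\varepsilon\le C\sqrt{m\log m}. \qedhere
\]
\end{proof}

\end{document}
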